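\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[totalwidth=16cm,totalheight=24cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{thm}[prop]{Theorem}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{qu}[prop]{Question}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cU}{\mathcal{U}}

\begin{document}

\title{A weakly convex decomposable polyhedron\\ which is infinitesimally flexible}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper settles a question of Schlenker, later stated as a conjecture by
Izmestiev and Schlenker: must a polyhedron be infinitesimally rigid if its
vertices are in convex position and it can be triangulated without new
vertices? We show that it need not be. The counterexample is homeomorphic to a
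ball and has 224 vertices, no four of them coplanar. The construction also
gives a negative answer to a question of Connelly and Schlenker on the
positivity of the derivative of the angles at the interior edges with respect
to their lengths.
\end{abstract}

\section{A conjecture on the rigidity of polyhedra}

\paragraph{The question.}

A convex polyhedron is determined by its faces and the way they are glued, by
the theorem of Legendre and Cauchy \cite{Cau13}. Dehn \cite{Deh16} obtained
the first-order counterpart: a convex polyhedron with triangular faces is
\emph{infinitesimally rigid}. This means that every \emph{flex}, that is, every
assignment of velocities to the vertices which preserves the edge lengths at
first order, comes from a Killing field of $\E^3$. Both results fail without
convexity, and some polyhedra even flex continuously \cite{Con77}.

Call a polyhedron \emph{weakly convex} if each vertex has a support plane
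which meets the polyhedron at that vertex only, and \emph{decomposable} if it
can be triangulated without new vertices. Weak convexity alone does not give
infinitesimal rigidity, as Wunderlich's octahedron \cite{Wun65} and Jessen's
icosahedron \cite{Jes67} show. Neither example is decomposable. The following
question comes from \cite{Sch05}. It is the subject of \cite{CS10}, and a
positive answer is conjectured in \cite{IS10}.

\begin{qu}\label{q:main}
Is every weakly convex decomposable polyhedron infinitesimally rigid?
\end{qu}

\paragraph{Earlier results.}

Schlenker \cite{Sch05} answered yes when the vertices lie on an ellipsoid, or
when some ellipsoid meets all the edges and contains no vertex. Connelly and
Schlenker \cite{CS10} treated suspensions containing their axis, and convex
polyhedra dented at one edge or at two edges with a common vertex. Schlenker
\cite{Sch09} extended this to polyhedra which are star-shaped with respect to
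a vertex.

The strongest result so far is due to Izmestiev and Schlenker \cite{IS10}.
They answer yes if the polyhedron $P$ is also \emph{weakly codecomposable}:
$P$ lies in a convex polyhedron $Q$ whose vertices include those of $P$, and
the complement of $P$ in $Q$ can be triangulated without new vertices. They
left open whether this hypothesis can be removed. Kevo \cite{Kev24} searched
numerically among polyhedra with a twisted octahedral cavity, and found no
counterexample.

\paragraph{A counterexample.}

Our main result is that the hypothesis cannot be removed, even for balls in
general position.

\begin{thm}\label{tm:main}
There is a weakly convex, decomposable and infinitesimally flexible polyhedron
$P\subset\E^3$. It can be chosen homeomorphic to a ball, with triangular
faces, and with $224$ vertices, no four of which are coplanar.
\end{thm}

\paragraph{The matrix $\Lambda$.}

Let $T$ be a triangulation of a polyhedron without interior vertices. The
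total dihedral angle $\theta_e$ at an interior edge $e$ is a function of the
edge lengths. Connelly and Schlenker \cite[Section 5]{CS10} considered the
symmetric matrix $\Lambda=(\partial\theta_e/\partial l_f)$, indexed by the
interior edges, and asked whether weak convexity makes it positive definite.
In the weakly codecomposable case it does \cite{IS10}. In general it does not.

\begin{thm}\label{tm:lambda}
There is a weakly convex polyhedron homeomorphic to a ball, with a
triangulation without new vertices, for which $\Lambda$ has a negative
eigenvalue.
\end{thm}

Both theorems are proved in Section \ref{sc:end}.

\paragraph{Isometric pairs.}

By the classical passage from a flex to a pair of isometric frameworks (see
\cite{Izm09}), Cauchy's theorem fails in this class too, even locally.

\begin{cor}
Arbitrarily close to $P$ there are two weakly convex decomposable polyhedra,
with the same combinatorics, such that the natural map between their boundaries
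is a congruence on each face but does not extend to a congruence of $\E^3$.
\end{cor}

\begin{proof}
Let $(\xi_v)$ be a non-trivial flex of $P$, and move each vertex $v$ to
$v\pm\varepsilon\xi_v$. For small $\varepsilon$ both polyhedra are weakly
convex and decomposable. The two values of the squared distance between $v$
and $w$ differ by $4\varepsilon\langle v-w,\xi_v-\xi_w\rangle$. This vanishes
for the edges of $P$, but not for all pairs of vertices.
\end{proof}

\paragraph{The construction in brief.}

We first allow the vertices to lie on the faces of a tetrahedron $K$. Section
\ref{sc:walls} describes four twisted strips of triangles which share an edge
$NS$, and Section \ref{sc:thick} thickens their union to a triangulated ball.
In Section \ref{sc:form}, using a formula from Section \ref{sc:angles}, we
compute $\Lambda$ exactly. It is a sum of squares minus a single square, which
belongs to the edge $NS$. The positive squares behave like two chains of
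springs, and the twisting makes these chains soft enough for the negative
square to win. Sliding four vertices stiffens the chains again, so $\Lambda$
becomes singular on the way. (Looking for such a change of signature is also
the strategy of \cite{Kev24}.) This persists when the vertices are moved to
strictly convex position.

\section{Variations of angles in homogeneous coordinates}\label{sc:angles}

\paragraph{Variations.}

Let $T$ be a triangulation of a polyhedron $P$ without interior vertices. A
\emph{variation} is a first-order variation $(l'_e)$ of the lengths of all
edges of $T$. We record it by the numbers $a_e=l_el'_e$, also written $a(v,w)$
when $e=vw$. Let $\cV$ be the space of variations which vanish on the edges
contained in $\partial P$. We regard $\Lambda$ as the quadratic form
\[
\Lambda(a)=\sum_{e\ \mathrm{interior}} l'_e\,\theta'_e
\]
on $\cV$. The next lemma is known \cite{CS10,IS10}; we recall why it holds.

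\begin{lemma}\label{lm:flex}
If $P$ is a ball and $\Lambda$ is singular, then $P$ is infinitesimally
flexible.
\end{lemma}

\begin{proof}
Let $a\neq0$ be in the kernel. On each tetrahedron, $a$ is induced by an
affine vector field, unique up to a Killing field. A choice on one tetrahedron
continues uniquely across each face. Continuation around an interior edge $e$
adds a rotation about $e$ at speed $\pm\theta'_e=0$. The interior of $P$ is
simply connected and contains no vertex, and the links of vertices are
connected, so the fields fit together on $P$. The resulting velocities preserve
the lengths of the boundary edges and change the length of some interior edge.
\end{proof}

\paragraph{A formula for $\theta'_e$.}

Identify $\E^3$ with the hyperplane $X_1+X_2+X_3+X_4=1$ of $\R^4$, with
$X_1,X_2,X_3$ as orthonormal coordinates. For a tetrahedron $\sigma$, let
$|\sigma|$ be the absolute value of the determinant of its four vertices,
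which is six times its volume. For $t\in\R^4$ write
$t=\sum_{v\in\sigma}\lambda_v v$, and put
\[
A_\sigma(t)=\sum_{vw\subset\sigma}a(v,w)\,\lambda_v\lambda_w~,
\]
the sum being over the six edges. The coordinates $\lambda_v$ depend on
$\sigma$ and on $t$.

\begin{lemma}\label{lm:theta}
Let $e$ be an interior edge, and let $t\in\R^4$ lie outside the linear span of
each triangle containing $e$. For every variation $a$ we have
$\theta'_e=l_e\Theta_e(a)$, where
\begin{equation}\label{eq:theta}
\Theta_e(a)=\sum_{\sigma\supset e}
\frac{A_\sigma(t)}{|\sigma|\,\lambda_w\lambda_{w'}}
\end{equation}
and $w,w'$ are the two vertices of $\sigma$ not on $e$. In particular
$\Theta_e$ does not depend on $t$.
\end{lemma}

\begin{proof}
Let $e=v_0v_1$, and write $[x,y]=\det(v_0,v_1,x,y)$. Number the vertices
$w_1,\dots,w_m$ of the link of $e$ cyclically, so that $[w_i,w_{i+1}]>0$. Put
$\mu_\sigma=1/(|\sigma|\lambda_w\lambda_{w'})$. We claim that, for each vertex
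$u$ of the star of $e$,
\begin{equation}\label{eq:mu}
\sum_{\sigma\supset e,\ \sigma\ni u}\mu_\sigma\lambda_u=0~.
\end{equation}
For $u=w_i$ the sum is $1/[w_i,t]+1/[t,w_i]=0$. Now multiply the identity
$t=\sum\lambda_uu$ by $\mu_\sigma$ and sum over $\sigma$. The $w_i$ disappear,
and we get a linear relation between $t,v_0,v_1$. These vectors are
independent, which gives \eqref{eq:mu} for $v_0$ and $v_1$.

Suppose that $a$ comes from moving the single vertex $u$ with velocity $\xi$.
Then $a(u,w)=\langle u-w,\xi\rangle=h(w)$ for a linear form $h$ with $h(u)=0$.
So $A_\sigma(t)=\lambda_uh(t)$ if $u\in\sigma$, and $A_\sigma=0$ otherwise. By
\eqref{eq:mu}, $\Theta_e(a)=0$. Hence $\Theta_e$, like $\theta'_e$, vanishes
on all variations induced by motions of the vertices.

The star of $e$ can be built from a triangle by adding vertices of degree
three, and then the last edge $f=w_mw_1$. So every variation agrees with one
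induced by a motion on all its edges except $f$, and it remains to compare the
two sides when only $l_f$ varies. Let $\sigma$ be the tetrahedron spanned by
$e$ and $f$, let $\phi$ be its angle at $e$, and let $h_1,h_m$ be the
distances from $w_1,w_m$ to the line of $e$. The law of cosines gives
$a_f=h_1h_m\sin\phi\cdot\phi'$, while $|\sigma|=l_eh_1h_m\sin\phi$. So
$\theta'_e=l_ea_f/|\sigma|=l_e\Theta_e(a)$.
\end{proof}

\paragraph{Changing representatives.}

By the lemma, $\Lambda(a)=\sum_ea_e\Theta_e(a)$. The coefficient of $a_f$ in
$\Theta_e$ is a sum over the tetrahedra containing $e$ and $f$, and it is
symmetric in $e$ and $f$. If a vertex $v$ is replaced by a positive multiple
$\kappa v$, we agree to multiply each $a(v,w)$ by $\kappa$. This changes no
term of $a_e\Theta_e(a)$. So we may use any representatives of the vertices,
even different ones in different tetrahedra. This is a form of the classical
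projective invariance of infinitesimal rigidity (see \cite{Izm09}). The
resulting expression $\sum_\sigma A_\sigma^2/(|\sigma|\prod\lambda_v)$ for
$\Lambda$ is an instance of the localization formula for piecewise polynomials
on a fan \cite{Bri97}, which suggested Lemma \ref{lm:theta}.

\section{Four twisted walls}\label{sc:walls}

\paragraph{The ambient tetrahedron.}

Let $K\subset\E^3$ be the tetrahedron where all $X_i\geq0$, and let $F_i$ be
its face $X_i=0$. Points of $K$ are given by non-zero homogeneous
representatives. The maps
\[
\alpha X=(X_4,X_3,X_2,X_1)~,\quad \beta X=(X_3,X_4,X_1,X_2)~,\quad
\gamma X=(X_2,X_1,X_4,X_3)
\]
form, with the identity, a group of symmetries of $K$. Put $N=(0,0,1,1)$ and
$S=(1,1,0,0)$. These two points are exchanged by $\alpha$ and $\beta$, and
fixed by $\gamma$.

\paragraph{Walls and blocks.}

Define $p_k=(0,0,1,y_k)$ for $0\leq k\leq10$, and $q_k=(x_k,1,0,z_k)$ for
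$0\leq k\leq12$, by $y_k=1-k/10$ and
\[
\begin{array}{c|cccc}
k & 0 & 1\leq k\leq 10 & 11 & 12\\ \hline
x_k & 1 & 0.9-0.001\,k & 0.05 & 0\\
z_k & 0 & 1-0.95\,y_{k-1} & 0.85 & 0.4
\end{array}
\]
Thus $p_0=N$ and $q_0=S$. The \emph{wall} $W$ is the union of the triangles
spanned by two consecutive segments of the list
\[
p_0q_0,\ p_0q_1,\ p_1q_1,\ p_1q_2,\ \dots,\ p_9q_{10},\ p_{10}q_{10},\
p_{10}q_{11},\ p_{10}q_{12}~.
\]
The ten triangles $p_{k-1}p_kq_k$ have a side on the edge $F_1\cap F_2$ of
$K$; we call them \emph{ridge triangles}. The \emph{block} $B$ is the
tetrahedron with vertices $p_{10},q_{11},q_{12}$ and the \emph{tip}
\[
r=(s,0,1,0)~,\qquad s=1/3~.
\]
The images of these objects under $\alpha,\beta,\gamma$ are also called walls,
ridge triangles, blocks and tips.

\begin{lemma}\label{lm:walls}
Each wall is an embedded disk, and two distinct walls meet exactly along $NS$.
The block $B$ meets $W$ in the triangle $p_{10}q_{11}q_{12}$, and is disjoint
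from the other walls and blocks.
\end{lemma}

\paragraph{Equations.}

A point $X\in K$ is in $W$ if and only if
\begin{equation}\label{eq:W}
X_1=xX_2~,\qquad X_4=zX_2+yX_3
\end{equation}
for some $(x,y,z)$ on the polygonal path $\Gamma$ which has a vertex
$(x_j,y_k,z_j)$ for each segment $p_kq_j$ of the list. Its initial point
$(1,1,0)$ corresponds to $NS$. The path has the following properties.
\begin{enumerate}
\item[(a)] Both $x$ and $y$ are non-increasing.
\item[(b)] Except at the initial point, $x<1$, $z>0$ and $x-y<z<1-xy$.
\item[(c)] Everywhere $\max(x,\,0.4)\leq y+z\leq1.05$.
\item[(d)] If $y>0$, then $x\geq0.89$ and $y+z\geq0.9$. If $y=0$ and
$z\leq0.85$, the point is on the last segment.
\end{enumerate}
On each segment of $\Gamma$ one of $x,y$ is constant, so it suffices to check
the inequalities at the vertices. For $1\leq k\leq10$ they follow from
$0.89\leq x_k<0.9$ and $z_k=1-0.95\,y_{k-1}=0.905-0.95\,y_k$. The last two
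vertices are $(0.05,0,0.85)$ and $(0,0,0.4)$.

The following inequalities hold at the four vertices of $B$, hence on $B$:
\begin{equation}\label{eq:B}
X_1\leq\tfrac1{20}X_2+\tfrac13X_3~,\qquad 0.4\,X_2\leq X_4\leq0.85\,X_2~,
\qquad X_4-X_1\geq0.4\,X_2-\tfrac13X_3~.
\end{equation}
Note that $X_2$ and $X_3$ do not vanish together on $W$ or on $B$.

\paragraph{Proof of Lemma \ref{lm:walls}: the walls.}

The ratio $X_1/X_2$ equals $x_k$ on the $k$-th ridge triangle, and runs from
$x_k$ to $x_{k+1}$ on the triangle with side $q_kq_{k+1}$. The $x_k$ and the
$y_k$ are strictly decreasing, so $W$ is embedded.

Let $X\notin NS$ lie in $W$ and in another wall, with parameters $(x,y,z)$ and
$(x',y',z')$. Both satisfy (b), and $D=(x-x')(y-y')\geq0$ by (a).

If $X\in\gamma W$, then $X_2=x'X_1$ and $X_3=z'X_1+y'X_4$. Together with
\eqref{eq:W} this gives $X_1=X_2=0$, then $y=y'=1$, and $X=N$, which is
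excluded.

If $X\in\beta W$, then $X_3=x'X_4$ and $X_2=z'X_4+y'X_1$. Hence
$(1-x'y)X_4=zX_2$ and $(1-xy')X_2=z'X_4$. But
\[
(1-x'y)(1-xy')=(1-xy)(1-x'y')+D>zz'~,
\]
so $X_2=X_4=0$, and $X=0$.

If $X\in\alpha W$, then $X_4=x'X_3$ and $X_1=z'X_3+y'X_2$. Hence
$(x-y')X_2=z'X_3$ and $(x'-y)X_3=zX_2$. It follows that $X_2,X_3>0$, and that
$x-y'$ and $x'-y$ are positive with product $zz'$. Then $x-y$ and $x'-y'$ have
positive sum, and their product is $zz'+D\geq zz'$. This contradicts (b).

\paragraph{Proof of Lemma \ref{lm:walls}: the blocks.}

On $B$ we have $\max(X_1,X_4)\leq0.85\max(X_2,X_3)$. By (c) and \eqref{eq:B},
we have $\max(X_2,X_3)\leq1.05\max(X_1,X_4)$ on $\beta W$, $\gamma W$,
$\beta B$ and $\gamma B$. Since $0.85\cdot1.05<1$, these four sets miss $B$.
Adding the last inequality of \eqref{eq:B} to its image under $\alpha$ gives
$X_2+X_3\leq0$, so $\alpha B$ misses $B$.

Let $X\in B\cap\alpha W$, so that $X_4=xX_3$ and $X_1=zX_3+yX_2$ for a point of
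$\Gamma$. By \eqref{eq:B}, $0.4X_2\leq xX_3\leq0.85X_2$, and in particular
$X_3>0$. If $y>0$, then $X_3\leq X_2$ by (d). So in every case
\[
(y+z)X_3\leq X_1\leq\left(\tfrac x8+\tfrac13\right)X_3~.
\]
But $y+z-x/8\geq\frac78\cdot0.4>\frac13$ by (c), a contradiction.

Finally let $X\in B\cap W$ satisfy \eqref{eq:W}. If $y>0$, then
$zX_2+yX_3\leq0.85X_2\leq(y+z)X_2$, so $X_3\leq X_2$. Then
$0.89X_2\leq X_1\leq(\frac1{20}+\frac13)X_2$, which forces $X=0$. So $y=0$.
Either $X_2=0$ and $X=p_{10}$, or $z\leq0.85$ and $X$ lies in the last
triangle of $W$ by (d). \qed

\section{Thickening the walls}\label{sc:thick}

\paragraph{Outline.}

Call the $p_k$ and $r$ \emph{upper} vertices and the $q_k$ \emph{lower}
vertices. We extend these names to their images by letting $\gamma$ preserve
them and $\alpha,\beta$ exchange them. Upper vertices lie in $F_1\cup F_2$ and
lower vertices in $F_3\cup F_4$. A \emph{rung} is an edge joining an upper
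vertex to a lower one. We add thin tetrahedra on both sides of the walls, so
that their rungs become interior edges, and obtain the following.

\begin{prop}\label{pr:ball}
The walls and blocks, together with the tetrahedra described below, form a
triangulation $T$ of a ball. It has $224$ vertices, all on $\partial K$.
\end{prop}

\paragraph{Sectors.}

Each wall has its boundary in $NS\cup\partial K$, and meets $\partial K$
nowhere else. So the walls cut $K$ into four \emph{sectors}. In the
coordinates $(X_1-X_2,X_3-X_4)$, transverse to $NS$, the walls
$\gamma W,\alpha W,W,\beta W$ leave $NS$ in the directions
\[
(0.101,\,0.05)~,\quad(0.05,\,0.101)~,\quad(-0.101,\,-0.05)~,\quad
(-0.05,\,-0.101)~,
\]
which are in cyclic order. Let $\Sigma_{23}$ be the sector between $\alpha W$
and $W$, and $\Sigma_{13}$ the sector between $\beta W$ and $W$. Put
$\Sigma_{14}=\gamma\Sigma_{23}$ and $\Sigma_{24}=\gamma\Sigma_{13}$. We call
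$\Sigma_{23},\Sigma_{14}$ \emph{wide} and $\Sigma_{13},\Sigma_{24}$
\emph{narrow}. The walls bounding $\Sigma_{ij}$ have their upper vertices in
$F_i$ and their lower vertices in $F_j$.

\paragraph{Charts and fronts.}

In $\Sigma_{ij}$ we use the projective chart $X_i+X_j=1$. It sends the line
$L_{ij}=\{X_i=X_j=0\}$ to infinity, and $F_i,F_j$ into two parallel planes,
which we call horizontal. An upper vertex is normalized by $X_j=1$ and a lower
vertex by $X_i=1$. Each is then a point of $\R^2$, with coordinates
$(X_1,X_4)$ in $\Sigma_{23}$ and $(X_2,X_4)$ in $\Sigma_{13}$. The other two
charts are obtained by applying $\gamma$. (Describing a triangulation between
two parallel planes by its horizontal sections is the Cayley trick
\cite{HRS00}.) We write $u\wedge g=u_1g_2-u_2g_1$.

The initial \emph{front} of $\Sigma_{23}$ is the strip of triangles
$\alpha W\cup W$, run from the end of $\alpha W$ through $NS$ to the end of
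$W$. That of $\Sigma_{13}$ is $\beta W\cup W$, run in the same way. From one
rung of a front to the next, one endpoint moves by a vector $u\in\R^2$, the
\emph{step}. If a vertex is at infinity, the step is only a direction. The
horizontal sections of a front are polygonal lines whose sides are positive
multiples of the steps. So a front has a left side, and a horizontal vector
$g$ points to the left of the triangle with step $u$ exactly when
$u\wedge g>0$.

In $\Sigma_{23}$ the symmetry $\alpha$ exchanges the two coordinates and
reverses the front, so it preserves the left side. The same holds for $\beta$
in $\Sigma_{13}$.

\paragraph{Pushing a vertex.}

Let $v$ be a vertex of a front, and let $F$ be the horizontal face containing
it. Suppose that the triangles of the front at $v$ are
$vw_0w_1,\dots,vw_{m-1}w_m$, where $w_0,w_m\in F$ and the other $w_i$ are not
in $F$. To \emph{push} $v$ in a direction $g$, pointing into the interior of
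$F$, is to create the vertex $v^+=v+\delta g$, add the tetrahedra
$vv^+w_{i-1}w_i$, and replace $v$ by $v^+$ in the front. The new vertex is
upper or lower as $v$ is.

\begin{lemma}\label{lm:push}
Suppose that the complex built so far does not meet the left side of the front
near $v$, and that $u\wedge g>0$ for the steps $u$ of all $m$ triangles at
$v$. For small $\delta>0$, pushing $v$ gives again a simplicial complex.
\end{lemma}

\begin{proof}
Consider the tangent cone of the front at $v$. Its horizontal sections off the
plane of $F$ are polygonal lines, infinite in both directions. By hypothesis
they cross every line parallel to $g$ exactly once. So the cones spanned at
$v$ by $g$ and the $m$ triangles are non-degenerate, meet along common faces,
and lie on the left of the front. The new tetrahedra therefore meet one
another, and the old simplices containing $v$, along common faces.

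Let $\rho$ be an old simplex not containing $v$. It meets the triangle
$vw_{i-1}w_i$ in a common face, possibly empty. Some affine function vanishes
on that face, is negative at the other vertices of $\rho$, and is positive at
the other vertices of the triangle. It is positive at $v$, hence at $v^+$ for
small $\delta$. So $\rho$ meets $vv^+w_{i-1}w_i$ in that same face.
\end{proof}

The new tetrahedra lie in the sector, between the old front and the new one.
So a push preserves the first hypothesis of the lemma at the other vertices, in
all four sectors. It changes the steps by $O(\delta)$, so for small $\delta$ it
also preserves the strict inequalities needed for later pushes. It is thus
enough to check these inequalities before any push is made.

\paragraph{The wide sectors.}

In $\Sigma_{23}$ we have $p_k=(0,y_k)$ and $q_k=(x_k,z_k)$. The step entering
$NS$ and the steps along $W$ are
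\begin{gather*}
N-\alpha q_1=(-0.05,\,0.101)~,\qquad q_1-S=(-0.101,\,0.05)~,\qquad
p_k-p_{k-1}=(0,\,-0.1)~,\\
q_k-q_{k-1}=(-0.001,\,0.095)\quad(2\leq k\leq10)~,\\
q_{11}-q_{10}=(-0.84,\,-0.055)~,\qquad q_{12}-q_{11}=(-0.05,\,-0.45)~.
\end{gather*}
At $NS$ the vector $(-1,-1)$ points to the left of the front. In the
transverse coordinates it becomes $(-1,1)$, so the left side is the sector
$\Sigma_{23}$.

Since $r-p_{10}=(s,0)$ and $(q_{12}-q_{11})\wedge(r-p_{10})=0.45\,s>0$, the
block $B$ lies in $\Sigma_{23}$. We replace the last rung $p_{10}q_{12}$ of
the front by the two rungs $rq_{11}$, $rq_{12}$, and do the same at the other
end with $\alpha B$. Each block is now on the right of the front.

We push $N$, then $S$, then $p_1,\dots,p_{10}$ and
$\alpha p_1,\dots,\alpha p_{10}$. For $p_0,\dots,p_9$ take $g=(1,-100)$. The
steps at these vertices are in the first two lines above, and each has
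$u\wedge g=-100u_1-u_2>0$. For $p_{10}$ take $g=(100,1)$. The steps are
$(0,-0.1)$, $(-0.84,-0.055)$ and $(s,0)$, and each has
$u\wedge g=u_1-100u_2>0$. For the $\alpha p_k$, including $S$, take the images
of these directions under $\alpha$. The sector $\Sigma_{14}$ is treated in the
same way, using $\gamma$.

\paragraph{The narrow sectors.}

In $\Sigma_{13}$ we have $p_k=(0,y_k)$ and $q_k=(1/x_k,z_k/x_k)$, while
$q_{12}$ lies on $L_{13}$. The step from $p_{k-1}$ to $p_k$ is $(0,-0.1)$. The
step from $q_{k-1}$ to $q_k$ is a positive multiple of $(1,\nu_k)$, where
$\nu_k$ is the height at $x=0$ of the line through $(x_{k-1},z_{k-1})$ and
$(x_k,z_k)$. Thus
\[
\nu_1=\tfrac{50}{101}~,\qquad \nu_k=z_k+95\,x_k<87\quad(2\leq k\leq10)~,\qquad
\nu_{11},\nu_{12}<1~.
\]
The step from $\beta q_1$ to $N$ is a positive multiple of $(-\nu_1,-1)$. At
$NS$ the vector $(1,1)$ points to the left. In the transverse coordinates it
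becomes $(-1,-1)$, so the left side is $\Sigma_{13}$.

We push $N$, then $S$, then $p_1,\dots,p_{10}$ and
$\beta p_1,\dots,\beta p_{10}$, and last $q_1,\dots,q_{11}$ and
$\beta q_1,\dots,\beta q_{10}$. The vertex $\beta q_{11}$ is deliberately not
pushed. For $N$ take $g=(1,1)$, which is allowed since $\nu_1<1$. For
$p_1,\dots,p_{10}$ and $q_1,\dots,q_{11}$ take $g=(1,100)$, which is allowed
since all $\nu_k<100$. (At $p_{10}$ the last vertex $w_m$ is $q_{12}$, which
does lie in $F_1$.) For $S$ and the remaining vertices take the images of
these directions under $\beta$. The sector $\Sigma_{24}$ is treated in the
same way, using $\gamma$.

\paragraph{Proof of Proposition \ref{pr:ball}.}

By Lemmas \ref{lm:walls} and \ref{lm:push} we have built a simplicial complex
$T$. The walls have $90$ vertices and there are $4$ tips. Each wide sector
adds $22$ vertices and each narrow sector $43$, for a total of $224$.

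We check that each vertex link is a disk. The vertices $N$ and $S$ are pushed
in all four sectors, so $T$ contains a neighborhood of them in $K$. For the
others, observe that adding a block or making a push changes a link by
attaching the cone from a new vertex over an arc. When the link is already a
disk and the arc lies in its boundary, the result is a disk. This deals with
the tips and the vertices $v^+$, whose links start as cones over arcs.

A vertex of a wall, other than $N$ and $S$, belongs to one narrow and one wide
sector. Its link in the wall is an arc, and the narrow sector contributes a
disk with this arc in its boundary. Indeed, either the vertex is pushed there,
and this side is filled, or it is one of $q_{12},\beta q_{12},\beta q_{11}$
(up to $\gamma$), and the first push which affects it cones off the whole arc.
The wide sector then attaches cones over boundary arcs.

So $T$ is a manifold with boundary. Each block and each push adds a cone over
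a disk, so $T$ collapses onto the walls, and these collapse to a point. A
collapsible manifold is a ball \cite[Chapter 3]{RS72}. \qed

\paragraph{Sliding the tips.}

The tip $r$ belongs to only two tetrahedra, and both contain $p_{10}$.
Decreasing $s$ moves $r$ towards $p_{10}$ and shrinks both, so $T$ remains a
triangulation of a ball. From now on each of the four tips has its own
parameter $s\in(0,1/3]$. All other vertices are fixed.

\section{The form $\Lambda$ as a difference of squares}\label{sc:form}

\paragraph{Outline.}

Every edge of $T$ not contained in $\partial K$ is a rung. The only rungs in
$\partial K$ are $p_{10}q_{12}$, the rung $p_{10}^+q_{12}$ in $\Sigma_{13}$,
and their counterparts for the other walls. A rung not in $\partial K$ is a
boundary edge of $T$ if it belongs to one of the four final fronts, and is
interior otherwise. Let $\cV_0\supset\cV$ be the space of variations vanishing
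on the edges contained in $\partial K$.

A tetrahedron $\sigma$ in the sector $\Sigma_{ij}$ is of one of two kinds. It
is a \emph{pyramid} if three of its vertices lie in $F_i$, or three in $F_j$.
Otherwise it is the \emph{join} of an upper edge $v_0v_1$ and a lower edge
$w_0w_1$, with no vertex on $L_{ij}$. For a join, with the representatives of
the chart of its sector,
\[
|\sigma|=|(v_1-v_0)\wedge(w_1-w_0)|~,
\]
and we put
\[
\Delta_\sigma=a(v_0,w_0)-a(v_0,w_1)-a(v_1,w_0)+a(v_1,w_1)~.
\]
For the ridge triangle $\tau=p_{k-1}p_kq_k$, with the representatives of
Section \ref{sc:walls}, put
\[
\Delta_\tau=a(p_{k-1},q_k)-a(p_k,q_k)~,\qquad
c_\tau=x_k(y_{k-1}-y_k)=x_k/10~.
\]
Use the symmetries to define these for the other walls. The representatives
are then those of the adjacent wide sector, and $N,S$ have the same
representatives in all four sectors. Define a quadratic form on $\cV_0$ by
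\[
\cE(a)=\sum_{\text{joins }\sigma}\frac{\Delta_\sigma^2}{|\sigma|}
+\sum_{\text{ridge triangles }\tau}\frac{\Delta_\tau^2}{c_\tau}~.
\]

\begin{prop}\label{pr:form}
On $\cV$ we have $\Lambda(a)=\cE(a)-a(N,S)^2$.
\end{prop}

For a wide sector, let $C$ be the sum of $|\sigma|$ over its joins and of
$c_\tau$ over the ridge triangles of its two walls. Denote the two numbers so
obtained by $C_{23}$ and $C_{14}$.

\begin{prop}\label{pr:min}
The form $\cE$ is positive definite on $\cV$, and its minimum under the
condition $a(N,S)=1$ is $1/C_{23}+1/C_{14}$.
\end{prop}

To prove Proposition \ref{pr:form} we show that, on $\cV_0$,
\begin{equation}\label{eq:grad}
\Theta_e=\frac12\frac{\partial\cE}{\partial a_e}
\quad\text{for each interior edge } e\neq NS~,\qquad
\Theta_{NS}=\frac12\frac{\partial\cE}{\partial a_{NS}}-a(N,S)~.
\end{equation}
Multiplying by $a_e$ and summing then gives the result. We use the freedom to
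choose $t$ in \eqref{eq:theta} separately for each edge.

\paragraph{Edges inside a sector.}

Let $e$ be an interior edge and let $\sigma\supset e$ be a tetrahedron of
$\Sigma_{ij}$. Take $t\in L_{ij}$ such that the denominator in
\eqref{eq:theta} is not zero. A generic $t\in L_{ij}$ will do. Indeed $X_i/X_j$
is constant on each plane through $L_{ij}$, and takes the values $0$ and
$\infty$ at the ends of $e$, so no such plane contains $e$.

If $\sigma$ is a pyramid, the coordinate $\lambda$ of its apex is a multiple of
$X_i$ or $X_j$, and vanishes at $t$. It divides every term of $A_\sigma$,
because $a$ vanishes on the base. So $\sigma$ contributes $0$.

If $\sigma$ is a join, number its vertices so that $e=v_0w_0$, and write
$t=b(v_1-v_0)+b'(w_1-w_0)$. Then $A_\sigma(t)=bb'\Delta_\sigma$ and
$\lambda_{v_1}\lambda_{w_1}=bb'$. So $\sigma$ contributes
$\Delta_\sigma/|\sigma|$.

This proves \eqref{eq:grad} when $e$ is not in a wall.

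\paragraph{Edges in a wall.}

Let $e=pq\neq NS$ be an interior rung of $W$, with $p$ upper. The other walls
are treated in the same way. Take $t=(\eta,0,0,1)\in L_{23}$ and let
$\eta\to0$. The tetrahedra of $\Sigma_{23}$ contribute as above. The limit
$t_0=(0,0,0,1)$ lies on $L_{13}$. So the tetrahedra of $\Sigma_{13}$ also
contribute as above in the limit, unless $t_0$ lies in the plane of one of
their faces $pqw$.

If $w$ is upper, this happens only when $w$ is on the line $pt_0$, that is,
when $pqw$ is a ridge triangle. If $w$ is lower, it happens only when
$X_1/X_2$ takes the same value at $q$ and $w$. But the $q_k$ with $k\geq1$ are
pushed last, so $w$ is a neighbor of $q$ in the wall or a point very close to
such a neighbor, and the two values differ.

Let then $\tau=pp'q$ be a ridge triangle, with $q=q_k$. In $\Sigma_{13}$ it
is a face of a pyramid $\sigma=pp'wq$, where $w=(0,\xi,1,*)$ with $\xi>0$,
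because $p$ and $p'$ are pushed before $q$. With the representatives of
Section \ref{sc:walls} for $p,p',q$, we have $|\sigma|=\xi c_\tau$. The first
two coordinates of $t$ give $\lambda_q=\eta/x_k$ and
$\lambda_w=-\lambda_q/\xi$. The last two show that $\lambda_p$ and
$\lambda_{p'}$ have opposite non-zero limits. So the contribution of $\sigma$
is
\[
\frac{\lambda_q\,\bigl(a(p,q)\lambda_p+a(p',q)\lambda_{p'}+a(w,q)\lambda_w\bigr)}
{\xi c_\tau\,\lambda_{p'}\lambda_w}
\ \longrightarrow\ \frac{a(p,q)-a(p',q)}{c_\tau}~.
\]
This is half the derivative of $\Delta_\tau^2/c_\tau$ with respect to
$a(p,q)$, which proves \eqref{eq:grad} for $e$.

\paragraph{The edge $NS$.}

For a rung $f\neq NS$, the coefficient of $a_f$ in $\Theta_{NS}$ is the one
predicted by \eqref{eq:grad}. If $f$ is not in a wall, it involves only one
sector, and the first computation applies. If $f$ is in a wall, it equals the
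coefficient of $a_{NS}$ in $\Theta_f$. Hence, for some constant $\kappa$,
\[
\Theta_{NS}(a)=\sum_{\text{joins }\sigma\supset NS}\frac{\Delta_\sigma}{|\sigma|}
+\kappa\,a(N,S)~,
\]
with the sign of $\Delta_\sigma$ chosen so that $a(N,S)$ has coefficient $1$.

To find $\kappa$, consider the skew form
$\omega(v,w)=X_4(v)X_1(w)-X_1(v)X_4(w)$. On the star of $NS$, put
$a(v,w)=\omega(v,w)$ when $v$ is upper and $w$ is lower, and $a=0$ on the other
edges. This variation is induced by a motion of the upper vertices: in the
notation of the proof of Lemma \ref{lm:theta}, give $v$ the velocity for which
$h=\omega(v,\cdot)$. So $\Theta_{NS}(a)=0$, while $a(N,S)=1$.

In the charts of $\Sigma_{13}$ and $\Sigma_{14}$ we have $a(v,w)=X_4(v)$, and
in that of $\Sigma_{24}$ we have $a(v,w)=X_1(w)$. So $\Delta_\sigma=0$ in
these three sectors. In the chart of $\Sigma_{23}$ we have $a(v,w)=w\wedge v$.
Since $N$ is pushed first, the only join containing $NS$ there is
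$\sigma=NN^+Sq_1$, and
\[
\Delta_\sigma=(q_1-S)\wedge(N^+-N)=|\sigma|~,
\]
the sign being that required in Lemma \ref{lm:push}. So $0=1+\kappa$. This
completes the proof of \eqref{eq:grad} and of Proposition \ref{pr:form}. \qed

\paragraph{Proof of Proposition \ref{pr:min}: the wide sectors.}

There are $44$ interior rungs in $\Sigma_{23}$ and its two walls: $NS$, the
rung $N^+S$, and $21$ further rungs in each wall. For $a\in\cV$, the
differences $\Delta$ attached to this sector and its walls are, up to sign:
\begin{itemize}
\item $a(p_{k-1},q_k)-a(p_k,q_k)$ for $1\leq k\leq10$, from the ridge
triangles of $W$;
\item $a(p_k,q_k)-a(p_k,q_{k+1})$ for $1\leq k\leq10$, from the push of $p_k$;
\item $a(p_{10},q_{11})$, from the block $B$;
\item the same $21$ expressions for $\alpha W$;
\item $a(N,S)-a(N,q_1)-a(N^+,S)$ and $a(N^+,S)-a(\alpha q_1,S)$, from the
pushes of $N$ and $S$.
\end{itemize}
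These $44$ expressions form a triangular system of coordinates for the values
of $a$ on the $44$ rungs, and their sum telescopes to $a(N,S)$. By the
Cauchy--Schwarz inequality, the corresponding part of $\cE$ is positive
definite in these values, with minimum $a(N,S)^2/C_{23}$ for given $a(N,S)$.
The same holds in $\Sigma_{14}$. The two wide sectors share only the edge
$NS$, and they account for all the walls.

\paragraph{Proof of Proposition \ref{pr:min}: the narrow sectors.}

It remains to show the following. Any values of $a$ on the interior rungs of
the walls extend to $\Sigma_{13}$ in exactly one way so that $a$ vanishes on
the boundary edges and $\Delta_\sigma=0$ for all joins of this sector. The
same then holds for $\Sigma_{24}$.

We use the chart of $\Sigma_{13}$, and ignore the vertices
$q_{12},\beta q_{12}$ and the rungs ending at them, which belong to no join of
this sector. The rungs of any front then form a tree. So on the initial front
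we can write
\[
a(v,w)=U(v)+U(w)
\]
for a function $U$ on the vertices, which is unique if we require
$U(\beta q_{11})=0$. When $v$ is pushed, consecutive new rungs $v^+w$ are
linked by the new joins. The vanishing of $\Delta_\sigma$ for these joins means
exactly that $a(v^+,w)=U(v^+)+U(w)$ for some number $U(v^+)$. Hence the
extensions of $a$ with all $\Delta_\sigma=0$ correspond to the extensions of
$U$ to the new vertices. The boundary rungs are those of the final front. They
form a tree whose vertices are $\beta q_{11}$ and all the new vertices. So $a$
vanishes on them if and only if $U=0$ at all the new vertices. \qed

\section{From a negative direction to a flex}\label{sc:end}

\paragraph{A change of sign.}

The ridge triangles of one wall contribute $\sum_{k=1}^{10}x_k/10=0.8945$ to
$C$, and a block contributes $0.45\,s$. Each of the other $22$ joins of a wide
sector comes from a push, contains no tip, and has $|\sigma|=O(\delta)$. We
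choose the pushes so small that these joins contribute less than $0.1$ in each
wide sector. Then
\begin{equation}\label{eq:C}
C=1.789+0.45\,(s+s')+\varepsilon~,\qquad 0<\varepsilon<0.1~,
\end{equation}
where $s,s'$ are the parameters of the two tips of the sector.

By Propositions \ref{pr:form} and \ref{pr:min}, $\Lambda$ is positive definite
on the hyperplane $a_{NS}=0$ of $\cV$. This persists for nearby positions of
the vertices. For these, let $m$ be the minimum of $\Lambda$ under the
condition $l_{NS}l'_{NS}=1$. It is the quotient of $\det\Lambda$ by a positive
principal minor. So $\Lambda$ is singular if $m=0$, and has a negative
eigenvalue if $m<0$. For our triangulations $m$ is a fixed positive multiple of
\[
\frac1{C_{23}}+\frac1{C_{14}}-1~,
\]
which is strictly decreasing in the parameter of each tip.

Let $T_s$ be the triangulation in which all four parameters equal $s$. By
\eqref{eq:C}, both numbers $C$ are less than $1.979$ for $s=1/10$, and greater
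than $2.089$ for $s=1/3$. So $m$ changes sign at some $s_0\in(1/10,1/3)$.

\paragraph{Strictly convex position.}

Let $\cN\subset(\E^3)^{224}$ be a neighborhood of the configuration of
vertices of $T_{s_0}$. Take it so small that, throughout $\cN$:
\begin{itemize}
\item $T$ is still realized as a triangulation of a ball;
\item $m$ is defined and, by \eqref{eq:theta} with a fixed generic $t$, is a
quotient of polynomials in the vertices with non-vanishing denominator;
\item four vertices which are not coplanar in $T_{s_0}$ remain non-coplanar.
\end{itemize}
Choose $s_-<s_0<s_+$ so that the configuration of $T_s$ lies in $\cN$ for
$s_-\leq s\leq s_+$.

Let $o$ be the center of $K$, and let $\rho$ be the gauge function of $K$
about $o$. For $\eta>0$ the body
\[
K_\eta=\{X\in\E^3:\ \rho(X)+\eta\,\|X-o\|^2\leq1\}
\]
is strictly convex. Project the vertices of $T_s$ radially from $o$ onto
$\partial K_\eta$. For small $\eta$ this gives a path in $\cN$, with $m>0$ at
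one end and $m<0$ at the other. Along this path the vertices are in strictly
convex position, so the polyhedra are weakly convex, and they are decomposed by
$T$. The end at which $m<0$ proves Theorem \ref{tm:lambda}. At some point of
the path $m=0$, and by Lemma \ref{lm:flex} the polyhedron there is
infinitesimally flexible.

\paragraph{General position.}

To finish the proof of Theorem \ref{tm:main}, let $\cU\subset\cN$ be a
connected open neighborhood of the path, consisting of configurations in
strictly convex position. The zero set $Z$ of $m$ disconnects $\cU$, so it has
codimension one. We need a point of $Z$ with no four vertices coplanar.

Suppose that there is none. Then for some four vertices, the hypersurface $H$
on which they are coplanar meets $Z$ in a set of codimension one. The
determinant defining $H$ is irreducible, so it divides the numerator of $m$,
and $m$ vanishes on $H\cap\cN$. By the choice of $\cN$, these four vertices are
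coplanar in $T_{s_0}$. So they are not the four tips, which lie in two pairs on
opposite edges of $K$. Starting from $T_{s_0}$, slide a tip which is not among
them. The configuration stays in $H$, but $m$ changes, a contradiction. \qed

\paragraph{What remains open.}

By the theorem of Izmestiev and Schlenker, the polyhedron $P$ is not weakly
codecomposable. It was obtained by an intermediate value argument, and no
attempt was made to reduce the number of its vertices. It would be interesting
to know the smallest possible number. Our argument also concerns first-order
deformations only, and does not decide the following.

\begin{qu}
Can a weakly convex decomposable polyhedron be continuously flexible?
\end{qu}

\end{document}
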